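\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\eqdef}{\triangleq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\unit}{\boldsymbol{1}}
\newcommand{\trn}{^\intercal}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{_{\mathsf{rev}}}
\newcommand{\kl}[2]{D\left(#1 \,\middle\|\, #2\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
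\newtheorem{remark}{Remark}[section]

\title{The Sample Complexity \\ of Testing Reversibility of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a single trajectory of an unknown Markov chain must be observed in order to decide whether the chain is reversible.
For kernels on $m$ states whose e-projection onto the reversible family lies at information divergence at least $\eps$, the necessary and sufficient length is, up to absolute constants,
$$\min\set{m^{3/2}/\eps,\ (m/\eps)^{4/3}}.$$
No assumption is made on the mixing time, the stationary distribution, the support or the initial state.
For fixed $\eps$, the arrow of time thus becomes visible after order $m^{4/3}$ steps, although the kernel has order $m^2$ parameters.
We also show that the e-projection is the right measure of separation: a family of kernels can be uniformly distinguished from the reversible ones if and only if it stays away from its e-projections. The same statement fails for the m-projection and for entropy production.
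The optimal test reverses excursions from a random state, and its analysis locates irreversibility inside balls of the commute time metric.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

Detailed balance separates equilibrium from non-equilibrium dynamics, and it is among the most frequently made assumptions on a Markov chain.
Spectral estimators of the mixing time \citep{hsu2019}, conjugate Bayesian analysis \citep{diaconis2006} and identity testers \citep{fried2022} have all been built upon it.
When the kernel is known, the assumption can be checked by the criterion of \citet{kolmogorov1936}. Usually, however, only one trajectory is available.

\citet{wolfer2021} proved that reversible kernels form both an exponential family and a mixture family.
They computed the two information projections of a kernel $P$ onto this family.
The m-projection $P_m$ is the average of $P$ and its time-reversal, and the e-projection $P_e$ is their rescaled geometric mean.
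This gives two measures of irreversibility, $\kl{P}{P_m}$ and $\kl{P_e}{P}$.
A first question is which of them, if either, governs what an observer can detect.
A second question is how long the observer has to wait.

The difficulty is that neither hypothesis gives any information about the motion of the chain.
It may mix arbitrarily slowly, and the trajectory may spend all its time in regions of negligible stationary mass, moving from one to the next and never returning.
The empirical edge measure then bears no resemblance to the stationary one.
We answer both questions in this generality.

\subsection{Related work}
\label{section:related-work}

Likelihood ratio and chi-squared tests for Markov chains go back to \citet{anderson1957}.
For reversibility, there are large-sample tests \citep{steuber2012}, exact conditional tests \citep{besag2013} and Bayesian procedures \citep{diaconis2006}, and estimators of irreversibility are used in statistical physics \citep{roldan2010}.
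These works do not bound the required trajectory length uniformly over kernels. To our knowledge, no minimax upper or lower bound was available for this problem.

The non-asymptotic theory has mostly concerned testing identity to a \emph{known} kernel $\bar{P}$.
Following \citet{kazakos1978}, \citet{daskalakis2018a} introduced the contrast $1 - \rho(\sqrt{P \circ \bar{P}})$ and treated symmetric chains, with a bound that involves hitting times.
\citet{cherapanamjeri2019} removed the hitting times and obtained $\tilde{O}(m/\eps^4)$.
Extensions to reversible chains with equal or close stationary distributions are due to \citet{fried2022} and \citet{wolfer2023}; see \citet{wolfer2020} for another distance.
We borrow from \citet{cherapanamjeri2019} the principle that it is enough to test on one well-connected piece of the state space.
They compute the pieces from $\bar{P}$, whereas we have no reference kernel and must find a piece from the data.

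For independent data, the closest problem is testing equality of two unknown distributions \citep{batu2013, chan2014}.
On $K$ symbols and at squared Hellinger distance $\eps$, its complexity is of order $\min\{K^{3/4}/\eps, K^{2/3}/\eps^{4/3}\}$ \citep{diakonikolas2016, daskalakis2018b}.
We use two ideas from this literature: down-weighting frequent symbols by means of an independent sample \citep{diakonikolas2016}, and hiding a signal on light symbols behind heavy ones \citep{batu2013, diakonikolas2016}.

\subsection{Outline and main results}
\label{section:main-results}

Let $n_\star(m, \eps)$ be the least trajectory length at which one can distinguish reversible kernels on $m$ states from kernels with $\kl{P_e}{P} \geq \eps$ (Definition~\ref{definition:complexity}), and put
$$R(m, \eps) \eqdef \min\set{\frac{m^{3/2}}{\eps},\ \frac{m^{4/3}}{\eps^{4/3}}}.$$

\begin{theorem}
\label{theorem:main}
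There are absolute constants $c, C, \eps_0 > 0$ such that for all $m \geq 3$ and $0 < \eps \leq \eps_0$,
$$c\, R(m, \eps) \leq n_\star(m, \eps) \leq C\, R(m, \eps).$$
\end{theorem}

This is the rate for independent data with $K = m^2$. In the minimax sense, a single trajectory that need not mix is therefore as good as independent draws of stationary transitions.

In Section~\ref{section:preliminaries}, we recall the two projections and state the testing problem.
In Section~\ref{section:operational}, we show that $\kl{P_e}{P}$ limits every test at every individual kernel (Proposition~\ref{proposition:instance}), and that separation in $\kl{P}{P_m}$ is not sufficient for testing.
In Section~\ref{section:local}, we prove that most states are surrounded by commute time balls that carry their share of irreversibility (Proposition~\ref{proposition:signal}).
In Section~\ref{section:currents}, we bound the fluctuations of empirical currents without any mixing parameter (Lemma~\ref{lemma:variance}).
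In Section~\ref{section:test}, we construct and analyze the test (Theorem~\ref{theorem:upper}). It does not need to know $\eps$, and its level is guaranteed at every sample size.
In Section~\ref{section:lower}, we prove the matching lower bound (Theorem~\ref{theorem:lower}).
Finally, in Section~\ref{section:consequences}, we characterize the uniformly testable families (Corollary~\ref{corollary:testable}) and treat continuous time (Corollary~\ref{corollary:continuous}).

\section{Preliminaries}
\label{section:preliminaries}

We let $\X = [m] = \set{1, \dots, m}$ with $m \geq 3$.
The spectral radius is $\rho(\cdot)$, the Hadamard product is $\circ$, and square roots of matrices are entry-wise.
For $f \colon \X \to \R$ and $B \subset \X$, we put $f(B) = \sum_{x \in B} f(x)$.
The symbol $\sum_{x < y \in B}$ denotes a sum over pairs $x < y$ with both states in $B$.
We write $a \lesssim b$ when $a \leq C b$ for an absolute constant $C$.

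\subsection{Irreducible Markov chains and excursions}

Let $\W$ be the set of all irreducible kernels on $\X$, with arbitrary support.
A kernel $P \in \W$ has a stationary distribution $\pi$, an edge measure $Q(x,y) = \pi(x) P(x,y)$, and a time-reversal $P^\star(x,y) = Q(y,x)/\pi(x)$.
The set of $P \in \W$ with $Q = Q\trn$ is denoted by $\W\rev$.

Let $H_y$ be the hitting time of $y$. The \emph{commute time} $d(x,y) \eqdef \E_x H_y + \E_y H_x$ is a metric on $\X$.
We write $B(o,u) = \set{x \colon d(o,x) \leq u}$ for its balls and $d_{\max}$ for its diameter.
An \emph{excursion} from $o$ is a path started at $o$ and stopped upon its first return to $o$. Successive excursions are iid.
We use two standard facts, valid without reversibility \citep[Chapter~2]{aldous2002}.
An excursion from $o$ contains on average $Q(x,y)/\pi(o)$ transitions from $x$ to $y$, and for $x \neq o$,
\begin{equation}
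\label{eq:escape}
\PP(\text{an excursion from $o$ visits $x$}) = \frac{1}{\pi(o)\, d(o,x)}.
\end{equation}

\subsection{Reversible projections}

The information divergence is $\kl{P}{P'} = \sum_{x,y} Q(x,y) \log (P(x,y)/P'(x,y))$.
By \citet[Theorem~6.1]{wolfer2021}, the reversible minimizer of $\kl{P}{\cdot}$ is $P_m = (P + P^\star)/2$.
When $\sqrt{P \circ P^\star}$ is irreducible, the reversible minimizer $P_e$ of $\kl{\cdot}{P}$ is the stochastic rescaling of this matrix, and $\kl{P_e}{P} = -\log \rho(\sqrt{P \circ P^\star})$.
Now $\sqrt{P \circ P^\star}$ is diagonally similar to the symmetric matrix $\widetilde{P} \eqdef \sqrt{P \circ P\trn}$. We therefore set
$$\Delta(P) \eqdef -\log \rho(\widetilde{P}) \in [0, \infty],$$
which equals $\kl{P_e}{P}$ and extends it to every $P \in \W$.

For $B \subset \X$, we measure the irreversibility inside $B$ by
$$h(B) \eqdef \sum_{x<y \in B} \left( \sqrt{Q(x,y)} - \sqrt{Q(y,x)} \right)^2 .$$
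Evaluating the quadratic form of $I - \widetilde{P}$ at $g \sqrt{\pi}$ gives, for every $g \colon \X \to \R$,
\begin{equation}
\label{eq:rayleigh}
(1 - \rho(\widetilde{P})) \sum_x \pi(x) g(x)^2 \leq \sum_{x<y} \left( g(x)\sqrt{Q(x,y)} - g(y)\sqrt{Q(y,x)} \right)^2 .
\end{equation}
By Pinsker's inequality and $\log z \leq z - 1$, the quantity $a \log \frac{2a}{a+b} + b \log \frac{2b}{a+b}$ lies between $\frac{(a-b)^2}{2(a+b)}$ and $\frac{(a-b)^2}{a+b}$. Summing over pairs, and taking $g = 1$ in \eqref{eq:rayleigh}, we get
\begin{equation}
\label{eq:comparison}
\frac{1 - \rho(\widetilde{P})}{2} \leq \frac{h(\X)}{2} \leq \kl{P}{P_m} \leq 2 h(\X).
\end{equation}

\subsection{The testing problem}

\begin{definition}
\label{definition:complexity}
A test of length $n$ is a randomized rule that observes $X_0, \dots, X_n$ and accepts or rejects.
It has level $\alpha$ when it rejects with probability at most $\alpha$ for every kernel in $\W\rev$ and every initial distribution.
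It has power $1 - \alpha$ at $P$ when it rejects with probability at least $1 - \alpha$ under $P$, for every initial distribution.
We let $n_\star(m,\eps)$ be the least length of a test that has level $1/3$, and power $2/3$ at every $P \in \W$ with $\Delta(P) \geq \eps$.
\end{definition}

\section{The e-projection as an obstruction to testing}
\label{section:operational}

We first explain why the alternative is defined through $\Delta$. The e-projection is a reversible chain that imitates $P$ for order $1/\Delta(P)$ steps.

\begin{proposition}
\label{proposition:instance}
If a test of length $n$ has level $1/3$ and power $2/3$ at $P \in \W$, then $n \geq 2/(9\Delta(P))$.
\end{proposition}

\begin{proof}
We may assume that $\rho = \rho(\widetilde{P}) > 0$. Let $v \geq 0$ be a corresponding unit eigenvector.
On the support of $v$, the kernel $P_e(x,y) = \widetilde{P}(x,y) v(y)/(\rho v(x))$ has the stationary distribution $v^2$ and a symmetric edge measure $Q_e$.
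On the support of $Q_e$, the function $\log (P_e/P)$ is the sum of $-\log \rho$ and a skew-symmetric function.
If both chains are started from $v^2$, the divergence of the $n$-step path law of $P_e$ from that of $P$ is therefore $n \Delta(P)$.

Normalizing the rows of $Q_e + \delta \unit\trn \unit$ gives kernels in $\W\rev$ that converge to $P_e$ on the support of $v$ as $\delta \to 0$. So the test rejects with probability at most $1/3$ under $P_e$.
The two path laws are thus at total variation distance at least $1/3$, and Pinsker's inequality gives $n\Delta(P) \geq 2/9$.
\end{proof}

\begin{example}[Failure of the m-projection]
\label{example:m-projection}
Let $m \geq 4$ and let $Q_0$ be a non-symmetric edge measure on $[m-1]$.
Add a unit mass at $(m,m)$, add $\delta$ to every entry, and normalize.
As $\delta \to 0$, the resulting kernel has $\Delta(P) \leq -\log P(m,m) \to 0$, while $h(\X)$ tends to a positive limit.
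By \eqref{eq:comparison}, $\kl{P}{P_m}$ stays bounded away from zero. So does the entropy production $\kl{P}{P^\star}$, which is at least $2\kl{P}{P_m}$ by convexity.
Yet no test of level $1/3$ has power $2/3$ at all these kernels.
\end{example}

\section{Irreversibility in the commute time metric}
\label{section:local}

Excursions from a state $o$ only give reliable information about a ball around $o$.
In this section, we show that for most $o$ this is enough. Fix $P \in \W$, and define
$$\omega(x) \eqdef 1 + \sum_{y} \big(Q(x,y) + Q(y,x)\big)\, d(x,y).$$
The first lemma combines the identity of \citet{foster1949} with a known comparison between a chain and its additive reversiblization (see \citealp{gaudilliere2014}).

\begin{lemma}
\label{lemma:foster}
It holds that $\omega(\X) \leq 5m$.
\end{lemma}

\begin{proof}
Let $Q_m$ and $d_m$ be the edge measure and the commute time of $P_m$.
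The kernels $P$ and $P_m$ share the Dirichlet form
\begin{equation}
\label{eq:dirichlet}
\mathcal{D}(\psi) = \frac{1}{2} \sum_{x,y} Q(x,y) (\psi(x) - \psi(y))^2 = \sum_x \pi(x) \psi(x) (\psi - P\psi)(x).
\end{equation}
For $x \neq y$ and $\psi(z) = \PP_z(H_x < H_y)$, the last expression and \eqref{eq:escape} give $\mathcal{D}(\psi) = 1/d(x,y)$.
By the Dirichlet principle for the reversible kernel $P_m$, the minimum of $\mathcal{D}$ over functions equal to $1$ at $x$ and $0$ at $y$ is $1/d_m(x,y)$. Hence $d \leq d_m$.
Taking now hitting times under $P_m$, and using that the mean return time to $x$ is $1/\pi(x)$,
$$\sum_{x,y} Q_m(x,y) d_m(x,y) = 2 \sum_x \pi(x) \sum_y P_m(x,y) \E_y H_x = 2(m-1).$$
Thus $\omega(\X) \leq m + 4(m-1)$.
\end{proof}

\begin{lemma}
\label{lemma:cutoff}
For every $o \in \X$ and $u > 0$,
$$(1 - \rho(\widetilde{P}))\, \pi(B(o,u/2)) \leq 2 h(B(o,u)) + \frac{4\, \omega(B(o,u))}{u}.$$
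\end{lemma}

\begin{proof}
Apply \eqref{eq:rayleigh} to $g(x) = \min\set{1, \max\set{0, 2 - 2d(o,x)/u}}$, which equals $1$ on $B(o,u/2)$ and vanishes outside $B(o,u)$.
When $g(y) \leq g(x)$, the term of the pair $\set{x,y}$ on the right of \eqref{eq:rayleigh} is at most
$$2 g(y)^2 \left( \sqrt{Q(x,y)} - \sqrt{Q(y,x)} \right)^2 + 2 Q(x,y) (g(x) - g(y))^2 .$$
The first terms sum to at most $2h(B(o,u))$.
The second vanishes unless $x \in B(o,u)$, and $(g(x) - g(y))^2 \leq \abs{g(x) - g(y)} \leq 2d(x,y)/u$.
\end{proof}

The boundary term in Lemma~\ref{lemma:cutoff} is harmless when a ball has enough stationary mass compared with its $\omega$-mass.
The Vitali covering argument bounds the radius beyond which this happens.

\begin{lemma}
\label{lemma:covering}
For $\lambda > 0$, let
$$u_\lambda(o) \eqdef \sup\set{u > 0 \colon u\, \pi(B(o,u/2)) < \lambda\, \omega(B(o,u/4))}.$$
Then $\sum_o \pi(o) u_\lambda(o) \leq 5 \lambda m$.
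\end{lemma}

\begin{proof}
The set in the definition is non-empty and bounded. Pick any element $u_o$ of it, for each $o$.
Scan the states in decreasing order of $u_o$, and keep $o$ when $B(o,u_o/4)$ is disjoint from the balls already kept.
For every $o$, there is then a kept state $z$ with $u_o \leq u_z$ and $d(o,z) \leq u_z/2$. Consequently,
$$\sum_o \pi(o) u_o \leq \sum_{z \text{ kept}} u_z\, \pi(B(z,u_z/2)) \leq \lambda \sum_{z \text{ kept}} \omega(B(z,u_z/4)) \leq 5\lambda m,$$
by Lemma~\ref{lemma:foster}. Take the supremum over the choices of the $u_o$.
\end{proof}

We now fix the parameters that are used until the end of Section~\ref{section:test}:
\begin{equation}
\label{eq:parameters}
\eta \eqdef 1/200, \qquad a_i \eqdef 2^{28 i} A \log (2m), \quad i \geq 0 .
\end{equation}
Here $A \geq 4/\eta$ is an absolute constant, chosen in Lemma~\ref{lemma:weights} independently of the present section. We have not tried to optimize any constant.

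\begin{proposition}[Local irreversibility]
\label{proposition:signal}
There is an absolute constant $C_1$ for which the following holds.
Let $1 - \rho(\widetilde{P}) \geq \eps > 0$ and $T \geq C_1 m^{4/3}/\eps$.
Then there is a function $t_\star \colon \X \to (0,\infty)$ with $\sum_o \pi(o) t_\star(o) \leq \eta^2 T$ such that for all $o \in \X$, $t > t_\star(o)$ and $i \geq 0$ with $2^{180 i} \leq 2m$,
$$t\, h\big(B(o, t/(8a_i))\big) \gtrsim 2^{-i} \eps T \left( \frac{\abs{B^\circ}}{m} + \frac{t\, \pi(B^\circ)}{T} \right), \quad \text{where } B^\circ = B(o, 2t/a_{i+1}).$$
\end{proposition}

\begin{proof}
Put
$$\lambda_i = \frac{2^{-31 - i} \eta^2 T}{m a_i}, \qquad t_\star(o) = 2^{27} \sum_{i \geq 0} a_i u_{\lambda_i}(o).$$
Lemma~\ref{lemma:covering} gives $\sum_o \pi(o) t_\star(o) \leq \frac{10}{16} \eta^2 T$.
Fix $o, t, i$ as in the statement, and abbreviate $B(u) = B(o,u)$.

Every ball has $\omega$-mass between $1$ and $5m$. So one of the twelve radii $u = 4^{-l} t/(8a_i)$, $0 \leq l \leq 11$, satisfies
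$$\omega(B(u)) \leq (5m)^{1/12}\, \omega(B(u/4)).$$
For this radius, $u/4 \geq 2^{-27} t/a_i = 2t/a_{i+1}$. Hence $B^\circ \subset B(u/4)$ and $u > u_{\lambda_i}(o)$. The latter gives
\begin{equation}
\label{eq:density}
u\, \pi(B(u/2)) \geq \lambda_i\, \omega(B(u/4)).
\end{equation}
Inserting these two inequalities in Lemma~\ref{lemma:cutoff},
$$\eps\, \pi(B(u/2)) \leq 2h(B(u)) + \frac{4 (5m)^{1/12}}{\lambda_i}\, \pi(B(u/2)).$$
Since $2^{29 i} \leq (2m)^{1/6}$, we have
$$\eps \lambda_i = \frac{2^{-31} \eta^2}{2^{29 i} A \log(2m)} \cdot \frac{\eps T}{m} \gtrsim \frac{C_1 m^{1/6}}{\log (2m)},$$
so $\eps\lambda_i \geq 8(5m)^{1/12}$ for all $m$ once $C_1$ is large enough.
It follows that
$$h\big(B(t/(8a_i))\big) \geq h(B(u)) \geq \frac{\eps}{4}\, \pi(B(u/2)).$$
To conclude, note that $t\pi(B(u/2)) \geq t\pi(B^\circ)$, and that by \eqref{eq:density}, $t/u \geq a_i$ and $\omega \geq 1$, we also have $t\pi(B(u/2)) \geq a_i \lambda_i \abs{B^\circ} \gtrsim 2^{-i} T \abs{B^\circ}/m$.
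\end{proof}

\section{Currents along excursions}
\label{section:currents}

In this section, we fix $P \in \W$, a state $o$ and an integer $k \geq 1$.
A \emph{batch} is a sequence of $k$ successive excursions from $o$.
Let $N(x,y)$ be the number of transitions from $x$ to $y$ in a batch, $N(x) = \sum_y N(x,y)$ the number of visits to $x$, and $J = N - N\trn$ the \emph{current}. We put
$$t \eqdef k/\pi(o), \qquad q \eqdef tQ, \qquad s \eqdef q + q\trn, \qquad j \eqdef q - q\trn,$$
so that $\E N(x,y) = q(x,y)$ and $\E J = j$.
The mean duration $t$ of a batch can be far larger than its typical duration.

\begin{lemma}
\label{lemma:variance}
Let $S \subset B(o,u)$, let $w(x,y) \geq 0$ be deterministic weights, and let $J_1, J_2$ be the currents of two independent batches. Define
$$U = \sum_{x<y \in S} w J_1 J_2, \qquad \sigma = \sum_{x<y \in S} w j^2, \qquad \nu = 8 \Big( \sum_{x<y \in S} w^2 s^2 \Big)^{1/2} + \frac{4u}{t}\, \sigma,$$
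where the summands are evaluated at $(x,y)$.
Then $\E U = \sigma$ and $\Var U \leq 2 \sigma \nu + \nu^2$.
\end{lemma}

\begin{proof}
For one batch, let
$$M(x,y) = N(x,y) - N(x) P(x,y), \qquad \delta(x) = \frac{N(x)}{t\pi(x)} - 1 .$$
Both are centered. Since $N(x,y) = M(x,y) + (1 + \delta(x)) q(x,y)$, we have $J - j = \xi_1 + \xi_2 + \xi_3$, where
$$\xi_1 = M - M\trn, \qquad \xi_2(x,y) = \frac{\delta(x) - \delta(y)}{2}\, s(x,y), \qquad \xi_3(x,y) = \frac{\delta(x) + \delta(y)}{2}\, j(x,y).$$
We regard these as random vectors indexed by the pairs $x < y$, and bound them in turn.

\paragraph{The first term.}
For $F \colon \X^2 \to \R$, the sum $\sum_{x,y} F(x,y) M(x,y)$ is the value of a martingale with bounded increments $F(X_l, X_{l+1}) - \E[F(X_l,X_{l+1}) \mid X_l]$ at the $k$-th return to $o$, an integrable stopping time. Therefore
\begin{equation}
\label{eq:martingale}
\Var \sum_{x,y} F(x,y) M(x,y) \leq \sum_{x,y} q(x,y) F(x,y)^2 .
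\end{equation}
Taking $F$ skew-symmetric gives $\Cov \xi_1 \preceq \diag(s)$.

\paragraph{The second term.}
Let $f$ be a function of the pairs $x<y$, and define $\gamma \colon \X \to \R$ by requiring that
$$\sum_x \gamma(x) z(x) = \frac{1}{2} \sum_{x<y} f(x,y) s(x,y) (z(x) - z(y)) \quad \text{for all } z \colon \X \to \R .$$
Then $\gamma(\X) = 0$, so the Poisson equation $\psi - P\psi = \gamma/(t\pi)$ has a solution.
A batch is a closed path, which enters each state as often as it leaves it. Hence
$$\sum_{x<y} f \xi_2 = \sum_x \gamma(x) \delta(x) = \sum_x N(x) (\psi - P\psi)(x) = \sum_{x,y} M(x,y) (\psi(y) - \psi(x)).$$
By \eqref{eq:martingale}, the variance of this sum is at most $\mathcal{I} = \sum_{x<y} s(x,y) (\psi(x) - \psi(y))^2$.
By \eqref{eq:dirichlet} and the Cauchy--Schwarz inequality,
$$\mathcal{I} = 2t\,\mathcal{D}(\psi) = 2 \sum_x \gamma(x) \psi(x) \leq \Big( \sum_{x<y} f^2 s \Big)^{1/2} \mathcal{I}^{1/2}.$$
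Thus $\mathcal{I} \leq \sum_{x<y} f^2 s$, which means that $\Cov \xi_2 \preceq \diag(s)$.

\paragraph{The third term.}
Let $x \neq o$. By \eqref{eq:escape}, applied at $o$ and at $x$, an excursion visits $x$ with probability $1/(\pi(o) d(o,x))$, and then does so a geometric number of times, with mean $\pi(x) d(o,x)$.
The second moment of a geometric variable is at most twice its squared mean, so $\E \delta(x)^2 \leq 2d(o,x)/t$. Also $\delta(o) = 0$.
Therefore $\E \sum_{x<y \in S} w \xi_3^2 \leq 2u\sigma/t$.

\paragraph{Conclusion.}
Restrict all vectors to the pairs in $S$, and let $\Gamma$ and $\Gamma_3$ be the covariance matrices of $\sqrt{w} J$ and $\sqrt{w}\, \xi_3$.
The first two bounds give $\Cov(\xi_1 + \xi_2) \preceq 4\diag(s)$, whence $\Gamma \preceq 8 \diag(ws) + 2\Gamma_3$.
The Frobenius norm is monotone on positive semi-definite matrices, so
$$\Vert \Gamma \Vert_F \leq 8 \Vert \diag(ws) \Vert_F + 2 \tr \Gamma_3 \leq \nu .$$
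Now $U$ is the inner product of two independent vectors with mean $\mu = \sqrt{w} j$ and covariance $\Gamma$.
It has mean $\Vert \mu \Vert^2 = \sigma$ and variance $2 \langle \mu, \Gamma \mu \rangle + \Vert \Gamma \Vert_F^2 \leq 2\sigma\nu + \nu^2$.
\end{proof}

The set $S$ and the weights will be read from another batch.
Let $V(x)$ be the number of its excursions that visit $x$, with the convention $V(o) = \infty$, and put
\begin{equation}
\label{eq:empirical}
S(a) \eqdef \set{x \colon V(x) \geq a}, \qquad w(x,y) \eqdef \frac{1}{1 + N(x,y) + N(y,x)} .
\end{equation}
We compare the sets $S(a)$ with the deterministic balls
$$B_i^- \eqdef B(o, t/(8a_i)), \qquad B_i^+ \eqdef B(o, t/(2a_i)).$$

\begin{lemma}
\label{lemma:weights}
If $A$ in \eqref{eq:parameters} is a large enough absolute constant, then with probability at least $1 - 5\eta$, the following statements hold for all $a \geq a_0$ and all $i \geq 0$.
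\begin{enumerate}
\item[$(i)$] $B(o, t/(2a)) \subset S(a) \subset B(o, 2t/a)$, and $t\pi(x)/4 \leq N(x) \leq 4t\pi(x)$ for every $x \in S(a)$.
\item[$(ii)$] $\displaystyle \sum_{x<y \in B_i^+} w^2 s^2 \lesssim 2^i \min\set{\abs{B_i^+}^2,\ t\pi(B_i^+)}$.
\item[$(iii)$] $\displaystyle \sum_{x<y \in B_i^-} w j^2 \gtrsim 2^{-i} \min\set{t h(B_i^-),\ \big(t h(B_i^-)\big)^2 / \abs{B_i^-}^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x \neq o$, the variable $V(x)$ is binomial with mean $t/d(o,x)$. Given $V(x)$, the count $N(x)$ is a sum of $V(x)$ iid geometric variables with mean $\pi(x) d(o,x)$.
Chernoff bounds give an absolute constant $c > 0$ such that, outside an event of probability $4e^{-ca_0}$, we have the following.
If $t/d(o,x) < a_0/2$, then $V(x) < a_0$. Otherwise, $V(x)$ is within a factor $2$ of its mean, and $N(x)$ is within a factor $2$ of its conditional mean.
Choose $A$ so that $4me^{-ca_0} \leq \eta$ for all $m$.
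Since $N(o) = t\pi(o)$, the event $G$ that $(i)$ holds has probability at least $1 - \eta$.

For $(ii)$, take distinct $x, y \in B_i^+$ with $s(x,y) > 0$, named so that $q(x,y) \geq s(x,y)/2$.
Continue the chain beyond the batch, and let $Y$ be the number of transitions to $y$ among the first $\lceil t\pi(x)/4 \rceil$ transitions from $x$.
Then $Y$ is binomial with mean at least $s(x,y)/8$, and $N(x,y) \geq Y$ on $G$.
For a binomial variable,
$$\E \frac{1}{(1+Y)^2} \leq \E \frac{2}{(Y+1)(Y+2)} \leq \frac{2}{(\E Y)^2}.$$
As also $w \leq 1$, we obtain $\E[w^2 s^2; G] \leq \min\set{128, s^2} \leq 128 \min\set{1, s}$.
Sum over the pairs, and use $\sum_{x<y \in B} s \leq t\pi(B)$.
By Markov's inequality, $(ii)$ holds on $G$ for a given $i$, with the constant $128/\eta$, except with probability $2^{-i}\eta$.

For $(iii)$, let all sums range over the pairs in $B_i^-$, and let $\sigma_0 = \sum j^2/(1+s)$, which we may assume positive.
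By the Cauchy--Schwarz inequality,
$$\sigma_0^2 \leq \Big( \sum w j^2 \Big) \Big( \sum \frac{j^2}{w (1+s)^2} \Big).$$
The last factor has mean $\sigma_0$, because $\E[1/w] = 1 + s$. So $\sum w j^2 \geq 2^{-i} \eta \sigma_0$, except with probability $2^{-i}\eta$.
Put $b = (\sqrt{q} - \sqrt{q\trn})^2$ entry-wise. Then $j^2 \geq bs$ and $s \geq b$, so that
$$\sigma_0 \geq \sum \frac{b^2}{1+b} \geq \frac{(\sum b)^2}{\sum (1+b)} \geq \frac{(t h(B_i^-))^2}{\abs{B_i^-}^2 + t h(B_i^-)} .$$
This gives $(iii)$. The total probability of failure is at most $\eta + 2\sum_{i \geq 0} 2^{-i}\eta = 5\eta$.
\end{proof}

\section{An optimal test of reversibility}
\label{section:test}

\subsection{The excursion test}

\begin{definition}[Excursion test]
\label{definition:test}
Given $X_1, \dots, X_T$, proceed as follows.
\begin{enumerate}
\item Draw $\tau$ uniformly from $[T]$ and set $o = X_\tau$. Let $v$ be the number of visits to $o$ at times $1, \dots, \tau$, and set $k = \lceil \eta v \rceil$.
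\item Divide the first $3k$ excursions from $o$ after time $\tau$ into three batches, numbered $0, 1, 2$. If they are not completed by time $T$, accept.
\item Compute $S(\cdot)$ and $w$ from batch $0$ as in \eqref{eq:empirical}, together with
$$\Phi(a) \eqdef \frac{\abs{S(a)}}{m} + \frac{N(S(a))}{T}.$$
Let $i \geq 0$ be the least index with $\Phi(a_i) \leq 2^{180}\, \Phi(a_{i+1})$.
\item With $J_1, J_2$ the currents of batches $1$ and $2$, reject if and only if
$$U \eqdef \sum_{x<y \in S(4a_i)} w(x,y) J_1(x,y) J_2(x,y) > 0 .$$
\end{enumerate}
\end{definition}

The index $i$ exists because $o \in S(a)$, so that $\Phi(a) \geq 1/m$ for all $a$.
In words, the test asks whether two batches circulate in the same direction near $o$.
Step~3 selects a scale at which the region that produces the noise is comparable to a smaller region, where Proposition~\ref{proposition:signal} guarantees a signal.

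For the analysis, we extend the trajectory indefinitely, so that the three batches are always defined.
Conditionally on $\tau$ and $X_1, \dots, X_\tau$, they are independent batches in the sense of Section~\ref{section:currents}.

\begin{lemma}
\label{lemma:level}
If $P \in \W\rev$, the excursion test rejects with probability at most $1/2$, for every $T$ and every initial distribution.
\end{lemma}

\begin{proof}
By Kolmogorov's criterion, a closed path and its reverse have the same probability.
Reversing every excursion of batch $1$ therefore preserves the joint law of the batches.
It leaves their durations unchanged and turns $U$ into $-U$.
\end{proof}

\subsection{Power of the excursion test}

The random choice of the root replaces all mixing assumptions. The next lemma holds for every individual trajectory.

\begin{lemma}
\label{lemma:root}
Let $t_\star \colon \X \to (0, \infty)$ satisfy $\sum_x \pi(x) t_\star(x) \leq \eta^2 T$.
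With probability at least $1 - 4\eta - 4m/T$ over $\tau$, we have $k/\pi(o) > t_\star(o)$ and the three batches are completed by time $T$.
\end{lemma}

\begin{proof}
Suppose that $x$ is visited $T_x$ times during $[T]$. As $\tau$ runs over these visits, $v$ takes each value in $[T_x]$ once.
If $k \leq \pi(x) t_\star(x)$, then $v \leq \pi(x) t_\star(x)/\eta$. Summing over $x$, this accounts for at most $\eta T$ values of $\tau$.
If the batches are not completed, then $T_x - v < 3k < 3\eta T_x + 3$, which holds for at most $3\eta T_x + 4$ values of $v$. This accounts for at most $3\eta T + 4m$ values of $\tau$.
\end{proof}

\begin{proposition}
\label{proposition:power}
There is an absolute constant $C_2$ such that for $P \in \W$ and $\eps \in (0,1]$, the excursion test rejects with probability at least $9/10$, for every initial distribution, in each of the following cases.
\begin{enumerate}
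\item[$(e)$] $\Delta(P) \geq \eps$ and $T \geq C_2 R(m,\eps)$.
\item[$(m)$] $\kl{P}{P_m} \geq \eps$ and $T \geq C_2 \big(R(m,\eps) + d_{\max} \log (2m)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose $C_2 \geq 1$ last; the constants implied by $\lesssim$ do not depend on it.
Let $\Xi = \eps T/m$. Whichever term attains the minimum in $R(m,\eps)$, we have
\begin{equation}
\label{eq:budget}
\Xi \geq C_2\, m^{1/3}, \qquad \Xi^2 \geq C_2 \min\{m, \sqrt{T}\}.
\end{equation}
In case $(e)$, $1 - \rho(\widetilde{P}) \geq 1 - e^{-\eps} \geq \eps/2$, and we take $t_\star$ from Proposition~\ref{proposition:signal}, applied with $\eps/2$.
In case $(m)$, we take $t_\star = \eta^2 T$.

Condition on $\tau$ and on the trajectory up to the end of batch $0$. Assume that $t = k/\pi(o) > t_\star(o)$, that batch $0$ lasts at most $T$ steps, and that it satisfies the conclusions of Lemma~\ref{lemma:weights}.
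We claim that $U > 0$ with conditional probability at least $1 - 3\eta$.
Together with Lemmas~\ref{lemma:weights} and~\ref{lemma:root}, the claim bounds the probability of acceptance by $12\eta + 4m/T$, which is at most $1/10$ for $C_2$ large.

\paragraph{The selected scale.}
Let $i$ be the index chosen by the test and $\varphi = \Phi(a_i)$. Since $\Phi(a_0) \leq 2$ and $i$ is minimal,
\begin{equation}
\label{eq:scale}
1/m \leq \varphi \leq 2 \cdot 2^{-180 i}, \qquad \text{and so} \qquad 2^{180 i} \leq 2m .
\end{equation}
Lemma~\ref{lemma:weights}-$(i)$ gives $B_i^- \subset S(4a_i) \subset B_i^+ \subset S(a_i)$, and hence
\begin{equation}
\label{eq:size}
\abs{B_i^-} \leq \abs{B_i^+} \leq m\varphi, \qquad t\pi(B_i^+) \leq 4T\varphi .
\end{equation}

\paragraph{The signal.}
We show that
\begin{equation}
\label{eq:signal}
t h(B_i^-) \gtrsim 2^{-i} \eps T \varphi = 2^{-i}\, \Xi\, m \varphi .
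\end{equation}
In case $(e)$, Lemma~\ref{lemma:weights}-$(i)$ gives $S(a_{i+1}) \subset B^\circ = B(o, 2t/a_{i+1})$, so that
$$2^{-180} \varphi \leq \Phi(a_{i+1}) \leq \frac{\abs{B^\circ}}{m} + \frac{4t\pi(B^\circ)}{T},$$
and \eqref{eq:signal} follows from Proposition~\ref{proposition:signal}.
In case $(m)$, $t > \eta^2 T \geq 2a_1 d_{\max}$ for $C_2$ large.
Then $S(a_0) = S(a_1) = \X$, so $i = 0$ and $B_0^- = \X$.
By \eqref{eq:comparison}, $t h(\X) \geq \eta^2 T \eps/2$, and \eqref{eq:signal} follows since $\varphi \leq 2$.

\paragraph{The noise.}
Apply Lemma~\ref{lemma:variance} with $S = S(4a_i)$ and $u = t/(2a_i)$.
By Lemma~\ref{lemma:weights}-$(ii)$ and $(iii)$, together with \eqref{eq:size} and \eqref{eq:signal},
$$\sigma \gtrsim 8^{-i} \min\set{\Xi\, m\varphi,\ \Xi^2}, \qquad \Big( \sum_{x<y \in S} w^2 s^2 \Big)^{1/2} \lesssim 2^i \min\set{m\varphi,\ \sqrt{T\varphi}} .$$
Dividing, and using $\varphi \leq \sqrt{2\varphi}$,
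$$\frac{1}{\sigma} \Big( \sum_{x<y \in S} w^2 s^2 \Big)^{1/2} \lesssim \frac{16^i}{\Xi} + 16^i \sqrt{\varphi}\; \frac{\min\{m, \sqrt{T}\}}{\Xi^2} \lesssim \frac{1}{C_2}.$$
The last step uses \eqref{eq:budget}, and the bounds $16^i \leq (2m)^{1/45}$ and $16^i \sqrt{\varphi} \leq \sqrt{2}$ from \eqref{eq:scale}.
Moreover, $4u/t = 2/a_i \leq \eta/2$. For $C_2$ large, we thus have $\nu \leq \eta\sigma$.
By Chebyshev's inequality, the conditional probability that $U \leq 0$ is at most $2\eta + \eta^2 \leq 3\eta$, as claimed.
\end{proof}

\begin{theorem}
\label{theorem:upper}
There is an absolute constant $C$ with the following property.
For all $m$, $n$ and $\alpha \in (0,1/2)$, there is a test of length $n$ and level $\alpha$ that has power $1 - \alpha$ at every $P \in \W$ satisfying, for some $\eps \in (0,1]$, one of the following conditions.
\begin{enumerate}
\item[$(e)$] $\Delta(P) \geq \eps$ and $n \geq C R(m,\eps) \log(1/\alpha)$.
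\item[$(m)$] $\kl{P}{P_m} \geq \eps$ and $n \geq C \big(R(m,\eps) + d_{\max}\log(2m)\big) \log(1/\alpha)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L = \lceil 13 \log(1/\alpha) \rceil$ and $T = \lfloor n/L \rfloor$. If $T = 0$, always accept.
Otherwise, run the excursion test on $L$ consecutive blocks of length $T$, and reject when at least $0.7L$ runs reject.
Lemma~\ref{lemma:level} and Proposition~\ref{proposition:power} hold for every initial distribution, hence conditionally on the previous blocks.
Under a reversible kernel, the number of rejections is thus stochastically smaller than a binomial variable with parameters $(L, 1/2)$. Under $(e)$ or $(m)$, it is stochastically larger than one with parameters $(L, 9/10)$.
By Hoeffding's inequality, both error probabilities are at most $e^{-0.08L} \leq \alpha$.
\end{proof}

\section{The lower bound}
\label{section:lower}

We now show that no test does better.
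The construction uses heavy and light pairs, as in \citet{batu2013} and \citet{diakonikolas2016}.
Two further issues arise for Markov chains: the entries of a row must sum to one, and the number of samples from each row depends on the kernel.
We handle both by working in continuous time.

\begin{theorem}
\label{theorem:lower}
There is an absolute constant $m_0$ such that $n_\star(m,\eps) \gtrsim R(m,\eps)$ for all $m \geq m_0$ and $0 < \eps \leq 1/1600$.
\end{theorem}

\begin{proof}
Throughout, $o(1)$ refers to $m \to \infty$, uniformly in $\eps$. Put
$$p = \min\set{\frac{1}{2},\ \big(1600\, \eps \sqrt{m}\big)^{-4/3}}, \qquad \beta = \frac{p^{1/4}}{10\sqrt{m}}, \qquad \theta = \frac{40\eps}{m\beta}.$$
Then $p \geq m^{-2/3}$, and
\begin{equation}
\label{eq:lower-parameters}
\beta \leq p, \qquad m\beta \geq m^{1/3}/10, \qquad 4mp\theta = 1600\, \eps \sqrt{m}\, p^{3/4} \leq 1 .
\end{equation}

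\paragraph{Two priors.}
We draw jump rates $r(x,y)$, with $r(x,x) = 0$, independently for each pair $x<y$.
With probability $p$, we set $r(x,y) = r(y,x) = 1$.
Otherwise, under the null prior we set $r(x,y) = r(y,x) = \beta$, and under the alternative prior we set $(r(x,y), r(y,x))$ to $(3\beta/2, \beta/2)$ or $(\beta/2, 3\beta/2)$ with equal probabilities.
Define
$$\Lambda(x) = \sum_y r(x,y), \qquad \kappa(x) = \frac{1 - e^{-\theta\Lambda(x)}}{\Lambda(x)},$$
and let $P(x,x) = e^{-\theta\Lambda(x)}$ and $P(x,y) = \kappa(x) r(x,y)$ for $y \neq x$.

A trajectory of $P$ is obtained from the jump process with rates $r$ by replacing each holding time $E$ with $\lceil E/\theta \rceil$ steps.
Its first $n$ steps are then determined by the jump process up to time $n\theta$, through a map that does not depend on $r$.
We start all processes at state $1$.

\paragraph{Separation.}
Under the null prior, $P$ is positive, and reversible with $\pi \propto 1/\kappa$.
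Under either prior, $\Lambda(x) \leq 4mp$ for all $x$ with probability $1 - o(1)$, by a Chernoff bound and $mp \geq m^{1/3}$.
In that event, $\theta\Lambda \leq 1$ by \eqref{eq:lower-parameters}, and so $\kappa \geq \theta/2$.

Under the alternative prior and for fixed $x$, the variables $r(x,y) - \sqrt{r(x,y) r(y,x)}$, $y \neq x$, are iid. They are bounded by $\beta$ in absolute value, with mean $(1-p)(1 - \sqrt{3}/2)\beta \geq \beta/15$.
By Hoeffding's inequality, with probability $1 - o(1)$ their sum is at least $m\beta/20$ for every $x$.
Diagonal dominance then gives
\begin{equation}
\label{eq:dominance}
\diag(\Lambda) - \sqrt{r \circ r\trn} \succeq \frac{m\beta}{20} I .
\end{equation}
Since
$$I - \widetilde{P} = \diag(\sqrt{\kappa}) \left( \diag(\Lambda) - \sqrt{r \circ r\trn} \right) \diag(\sqrt{\kappa}),$$
we get $\Delta(P) \geq 1 - \rho(\widetilde{P}) \geq \theta m\beta/40 = \eps$, with probability $1 - o(1)$.

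\paragraph{The clocks are indistinguishable.}
Realize the jump process by independent Poisson clocks. The clock of $(x,y)$ has rate $r(x,y)$, runs only while the process is at $x$, and triggers a jump to $y$ when it rings.
Until the process has spent one unit of time at some state, it is determined by the restrictions of the clocks to $[0,1]$.
Under either prior, these restrictions are independent across pairs, and given the numbers of rings, the ringing times are uniform.

Let $\mu_0$ and $\mu_1$ be the laws of the numbers of rings $(a,b)$ of one pair under the null and alternative priors. Then $\mu_0(a,b) \geq p e^{-2}/(a!\,b!)$, and
$$\mu_1(a,b) - \mu_0(a,b) = (1-p) e^{-2\beta} \frac{\beta^{a+b}}{a!\,b!} \left( \frac{3^a + 3^b}{2^{a+b+1}} - 1 \right).$$
The difference vanishes for $a + b \leq 1$, and is always at most $(2\beta)^{a+b}/(a!\,b!)$ in absolute value. Hence
$$\chi^2(\mu_1 \Vert \mu_0) \leq \frac{e^2}{p} \left( e^{8\beta^2} - 1 - 8\beta^2 \right) \leq \frac{64 e^2 \beta^4}{p} \leq \frac{1}{20 m^2}.$$
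For the product over all pairs, the $\chi^2$ divergence is at most $e^{1/40} - 1$. The total variation distance between the two laws of the restricted clocks is thus at most $1/10$.

\paragraph{The clocks last until time $m/4$.}
Under the null prior, the rates are symmetric and at least $\beta$.
The generator is therefore $m\beta(\Pi - I) + \mathcal{L}$, where $\Pi$ is the uniform kernel and $\mathcal{L}$ is a symmetric generator, so that $\Pi\mathcal{L} = \mathcal{L}\Pi = 0$.
The transition matrix at time $z$ is $e^{-m\beta z} e^{z\mathcal{L}} + (1 - e^{-m\beta z})\Pi$, with entries at most $e^{-m\beta z} + 1/m$.

It follows that, from any initial state, the time $\ell$ spent at $x$ during an interval of length $1/\beta$ has mean at most $2/(m\beta)$.
Expanding $\ell^l$ as an ordered integral and using the Markov property gives $\E \ell^l \leq l!\, (2/(m\beta))^l$ for all $l$. Hence $\E e^{m\beta\ell/4} \leq 2$.
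Covering $[0, m/4]$ by $\lceil m\beta/4 \rceil$ such intervals, the probability that some state accumulates one unit of time by time $m/4$ is at most
$$m \cdot 2^{1 + m\beta/4}\, e^{-m\beta/4} = o(1),$$
by \eqref{eq:lower-parameters}.

\paragraph{Conclusion.}
Couple the restricted clocks optimally. The two jump processes then agree on $[0, m/4]$, except with probability $1/10 + o(1)$.
So for $n \leq m/(4\theta)$, the laws of $X_0, \dots, X_n$ under the two priors are within $1/10 + o(1)$ in total variation.
A test as in Definition~\ref{definition:complexity} would require a distance of at least $1/3 - o(1)$. For $m$ large, it follows that
\[ n_\star(m,\eps) > \frac{m}{4\theta} = \frac{m^{3/2} p^{1/4}}{1600\, \eps} \gtrsim R(m,\eps). \qedhere \]
\end{proof}

\begin{remark}
\label{remark:fast}
The lower bound does not come from slow mixing.
When $\theta\Lambda \leq 1$, every entry of $P$ is at least $\theta\beta/2 = 20\eps/m$. The mixing time is then $O(1/\eps)$, and $d_{\max} \leq m/(10\eps)$.
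Discarding the first $O(1/\eps)$ steps shows that the bound persists for stationary trajectories.
The alternatives also satisfy $\kl{P}{P_m} \geq \eps/2$ by \eqref{eq:comparison}, so the term $R(m,\eps)$ is necessary in Theorem~\ref{theorem:upper}-$(m)$ as well.
\end{remark}

\section{The minimax rate and its consequences}
\label{section:consequences}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\eps_0 = 1/1600$. The upper bound is Theorem~\ref{theorem:upper}-$(e)$ with $\alpha = 1/3$. For $m \geq m_0$, the lower bound is Theorem~\ref{theorem:lower}.
For $3 \leq m < m_0$, note that $\Delta$ varies continuously from $0$ to $\infty$ along the segment from the uniform kernel to a cyclic permutation of $\X$. So some $P \in \W$ has $\Delta(P) = \eps$, and Proposition~\ref{proposition:instance} gives $n_\star(m,\eps) \geq 2/(9\eps) \gtrsim R(m,\eps)$.
\end{proof}

Proposition~\ref{proposition:instance} and Theorem~\ref{theorem:upper}-$(e)$ together answer the first question of the introduction.

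\begin{corollary}
\label{corollary:testable}
Let $\mathcal{V} \subset \W$. There exists a test of finite length with level $1/3$ and power $2/3$ at every $P \in \mathcal{V}$ if and only if $\inf_{P \in \mathcal{V}} \Delta(P) > 0$.
\end{corollary}

Finally, consider an irreducible jump process with rates $r$ and total rates $\Lambda(x) = \sum_y r(x,y)$.
Let $\Delta(r)$ be the least eigenvalue of $\diag(\Lambda) - \sqrt{r \circ r\trn}$.
When fast jumps are allowed, only one regime remains.

\begin{corollary}
\label{corollary:continuous}
Let $m \geq m_0$, $\eps > 0$ and $240\, \eps\sqrt{m} \leq \bar{\Lambda} < \infty$.
Among irreducible jump processes with total rates at most $\bar{\Lambda}$, the observation time needed to test reversibility against $\Delta(r) \geq \eps$ is of order $m^{3/2}/\eps$, with constants that do not depend on $\bar{\Lambda}$.
\end{corollary}

\begin{proof}
Let $P_\theta$ be the transition matrix at time $\theta$. It is reversible when the process is.
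As $\theta \to 0$, the matrix $(I - \widetilde{P}_\theta)/\theta$ converges to $\diag(\Lambda) - \sqrt{r \circ r\trn}$, uniformly over bounded rates.
For $\theta$ small enough in terms of $m$, $\eps$ and $\bar{\Lambda}$, the inequality $\Delta(r) \geq \eps$ thus implies $\Delta(P_\theta) \geq \theta\eps/2$.
Theorem~\ref{theorem:upper} then uses $O(m^{3/2}/(\theta\eps))$ steps, which take time $O(m^{3/2}/\eps)$.

For the lower bound, take the two priors of Section~\ref{section:lower} with $p = 1/2$, and multiply all rates by $20\eps/(m\beta) \leq 240\, \eps/\sqrt{m}$.
The total rates are at most $\bar{\Lambda}$, and by \eqref{eq:dominance} the alternative has $\Delta(r) \geq \eps$ with probability $1 - o(1)$.
The two processes can be coupled as before up to time $m^{3/2}/(960\, \eps)$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:main} is a worst case over connection graphs. The upper bound applies to every graph, but we do not determine the optimal rate for a prescribed sparse graph, nor the optimal dependence on $\alpha$.
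\end{remark}

\end{document}
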